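\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{PRO}{Proposition}
\newtheorem{FAC}{Fact}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{List coloring and minimum degree conditions for subdivisions of separable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract.}}
A subdivision of a graph is obtained by replacing its edges with internally disjoint paths. Haj\'os conjectured that \emph{every graph of chromatic number $t$ contains a subdivision of $K_t$} (disproved). Liu and Yoo asked for which $t$-vertex graphs $H$ a subdivision is forced by chromatic number $t$, and for which it is forced by minimum degree $t-1$. We consider separable graphs $H$ of bounded degree, which include all large bounded-degree graphs in any proper minor-closed class. We show that every graph with no subdivision of $H$ is $(t-1)$-choosable, so the first question has a positive answer for all these graphs. We also show that the minimum degree forcing a subdivision of $H$ is $\max\{t,\theta(H)\}+o(t)$, where $\theta(H)$ is given by the maximum $j$-cuts of $H$, and that it is exactly $t-1$ when $\theta(H)\le(1-\ve)t$. As an application, minimum degree $(1+o(1))t$ forces a subdivision of every $t$-vertex planar graph of maximum degree $o(t)$. The bounds are best possible, the asymptotic ones up to the error term.

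\section{Introduction}

A \emph{subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths. A graph is \emph{$k$-choosable} if it has a proper coloring from any lists of $k$ colors given to its vertices. Haj\'os conjectured that \emph{every graph of chromatic number at least $t$ contains a subdivision of $K_t$}. Catlin~\cite{Cat} disproved this for $t\ge7$, and Erd\H os and Fajtlowicz~\cite{EF} showed that almost all graphs are counterexamples. One may still hope to keep the statement for sparser graphs than $K_t$. Following questions of Seymour on minors, Liu and Yoo~\cite[Section 1.2]{LY} asked the following about graphs $H$ on $t$ vertices.
\begin{itemize}
\item[(A)] \emph{For which $H$ does every graph of chromatic number at least $t$ contain a subdivision of $H$?}
\item[(B)] \emph{For which $H$ does every graph of minimum degree at least $t-1$ contain a subdivision of $H$?}
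\end{itemize}

A positive answer to (B) gives one to (A). Positive answers are known for trees, cycles, wheels~\cite{Tur}, a few further graphs listed in~\cite{LY}, and certain subcubic outerplanar graphs with an added vertex~\cite{LY}. For minors, Norin and Turcotte~\cite{NT} proved that \emph{minimum degree $t-1$ forces every large bipartite graph of bounded degree from a class with strongly sublinear separators}. For subdivisions, Haslegrave, Kim, and Liu~\cite{HKL} proved that \emph{average degree $(1+o(1))t$ forces every separable bipartite graph of bounded degree}. In the other direction, Fischer and Steiner~\cite{FS} showed that the list version of (A) fails, even for minors, when $H$ is large and has linear connectivity. To our knowledge, (A) and (B) were open even for large square grids.

We call a $t$-vertex graph \emph{$\beta$-separable} if deleting some set of at most $\beta t$ edges leaves components with at most $\beta t$ vertices each. Note that this forces $t\ge1/\beta$. Following Chen and Schelp~\cite{CS}, a graph is \emph{$a$-arrangeable} if its vertices have an ordering $v_1,\dots,v_t$ such that, for each $i$, the later neighbors of $v_i$ have altogether at most $a$ neighbors in $\{v_1,\dots,v_i\}$. Every graph of maximum degree $\Delta$ is $\Delta^2$-arrangeable. Let $m_j(H)$ be the least number of monochromatic edges in a $j$-coloring of $V(H)$, and put
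\[
\theta(H)=\max_{2\le j\le q}\ \frac{j-1}{j}\bigl(t+m_j(H)\bigr),\qquad\text{where } q=\max\{2,\chi(H)\}.
\]
We prove two theorems.

\begin{THM}\label{list}
For every integer $a\ge2$ and every $\ve>0$ there exists $\beta>0$ such that the following holds for each $a$-arrangeable $\beta$-separable graph $H$ on $t$ vertices. Every graph with no subdivision of $H$ is $\lceil(1+\ve)t\rceil$-choosable. If $\Delta(H)\le a$, then every such graph is $(t-1)$-choosable.
\end{THM}

\begin{THM}\label{deg}
For every integer $a\ge2$ and every $\ve>0$ there exists $\beta>0$ such that the following holds for each $a$-arrangeable $\beta$-separable graph $H$ on $t$ vertices. Every graph of minimum degree at least $\max\{t,\theta(H)\}+\ve t$ contains a subdivision of $H$. If $\Delta(H)\le a$, then minimum degree at least $\max\{t-1,\theta(H)+\ve t\}$ suffices. On the other hand, some graph of minimum degree at least $\max\{t-2,\theta(H)-a\}$ contains no subdivision of $H$.
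\end{THM}

For separable graphs of bounded degree, Theorem~\ref{list} settles (A). For the same graphs, Theorem~\ref{deg} shows that the answer to (B) is positive if $(j-1)m_j(H)\le(1-\ve)t$ for all $j\ge2$, and negative if $(j-1)m_j(H)\ge(1+\ve)t$ for some $j$. We do not decide (B) in the remaining window $\theta(H)=(1+o(1))t$. A bipartite graph has $\theta(H)=t/2$, so the theorem of Norin and Turcotte holds for subdivisions as well. The two theorems have the following corollaries.

\begin{COR}\label{minorfree}
For all $h$ and $\Delta$ there exists $t_0$ such that every graph of list chromatic number at least $t\ge t_0$ contains a subdivision of every $t$-vertex graph with no $K_h$ minor and with maximum degree at most $\Delta$.
\end{COR}

\begin{COR}\label{planar}
For all $\ve>0$ and $\Delta$ there exist $c>0$ and $t_0$ such that the following holds for each planar graph $H$ on $t\ge t_0$ vertices. If $\Delta(H)\le ct$, then minimum degree $(1+\ve)t$ forces a subdivision of $H$. If $\Delta(H)\le\Delta$ and $e(H)\le(3-\ve)t$, then minimum degree $t-1$ does.
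\end{COR}

Part of our proof parallels the work of Chen, Shan, and Yang~\cite{CSY} on spanning generalized Halin graphs. They cover a reduced graph by small groups of clusters, shape a portion of a flexible target to fit each group, and join the portions through a few vertices set aside beforehand. Their threshold is the point where a complete bipartite graph runs out of room. Here the flexibility lies in the choice of the edges to subdivide, the groups are cliques, and the threshold is the point where a complete multipartite graph runs out of room. Since the order of our host graph is unrestricted, we also distinguish cases by the order of a well-connected part of it, as is done in~\cite{HKL,HNW,NT}.

In Section 2 we derive the corollaries and give the examples for sharpness. Section 3 collects notation and lemmas, and Section 4 contains the proofs of the two theorems.

\section{Proof of the corollaries and the sharpness of Theorems~\ref{list} and~\ref{deg}}

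\begin{proof}[Proof of Corollaries~\ref{minorfree} and~\ref{planar}]
Let $H$ be a $t$-vertex graph with no $K_h$ minor. R\"odl and Thomas~\cite{RT} proved that $H$ is $h^8$-arrangeable. Joret, Lochet, and Seweryn~\cite{JLS} proved that every $n$-vertex graph with no $K_h$ minor and maximum degree $\Delta$ has a set of $O_h(\sqrt{\Delta n})$ edges whose deletion leaves components of order at most $n/2$. Apply this repeatedly to the components with more than $\beta t$ vertices. There are at most $\lceil\log_2(1/\beta)\rceil$ rounds, each involving at most $1/\beta$ components. Hence $H$ is $\beta$-separable if $t\ge1/\beta$ and $\Delta(H)\le ct$ for a suitable $c=c(h,\beta)>0$. Corollary~\ref{minorfree} now follows from Theorem~\ref{list}.

If $H$ is planar, take a proper $4$-coloring. There are three ways to merge the color classes in pairs, and each edge becomes monochromatic in exactly one of them. So $m_2(H)\le e(H)/3$. The six ways to merge just two classes similarly give $m_3(H)\le e(H)/6$. Thus
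\[
\theta(H)\le\max\bigl\{t/2+e(H)/6,\ 2t/3+e(H)/9,\ 3t/4\bigr\}.
\]
This is at most $t$, and at most $(1-\ve/9)t$ if $e(H)\le(3-\ve)t$ and $\ve\le1$. Corollary~\ref{planar} follows from Theorem~\ref{deg}.
\end{proof}

The same recursion with vertex separators shows that large graphs of bounded degree in any class with strongly sublinear separators are $\beta$-separable.

The graph $K_{t-1}$ has minimum degree $t-2$, is not $(t-2)$-choosable, and is too small to contain a subdivision of $H$. An $a$-arrangeable graph has $q\le a+1$ (Lemma~\ref{arr}), so the next proposition completes the proof of the last assertion of Theorem~\ref{deg}.

\begin{PRO}
For every $t$-vertex graph $H$ and every $j\ge2$, some graph of minimum degree at least $\frac{j-1}{j}(t+m_j(H))-(j-1)$ contains no subdivision of $H$.
\end{PRO}

\begin{proof}
Take the complete $j$-partite graph with parts of size $\lceil(t+m_j(H))/j\rceil-1$. It has the required minimum degree and fewer than $t+m_j(H)$ vertices. In a subdivision of $H$, the parts containing the branch vertices define a $j$-coloring of $V(H)$, and every monochromatic edge needs a subdividing vertex. So a subdivision would use at least $t+m_j(H)$ vertices.
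\end{proof}

For example, a disjoint union of copies of $K_7$ has $m_2(H)=9t/7$ and $\theta(H)\ge8t/7$. For large $t$ it satisfies (A) but not (B), so Theorem~\ref{list} cannot be proved by degeneracy alone. Catlin's graphs show that separability is needed.

\begin{PRO}
There is a constant $\Delta$ such that (A) fails for infinitely many graphs of maximum degree $\Delta$.
\end{PRO}

\begin{proof}
Let $t$ be a large multiple of $30$. Let $H$ be a $\Delta$-regular graph on $t$ vertices with more than $t$ edges between any two disjoint sets of size $t/15$. By the expander mixing lemma, a good expander of large constant degree has this property. Form $G$ from five cliques of order $2t/5$ in cyclic order by joining consecutive cliques completely. Then $|V(G)|=2t$ and $G$ has independence number two, so $\chi(G)\ge t$. In a subdivision of $H$, at least three of the cliques contain at least $t/15$ branch vertices each. Two of these cliques are not consecutive. Hence more than $t$ edges are subdivided, while only $t$ vertices are available for this.
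\end{proof}

\section{Notations and Lemmas}

All graphs are finite, simple and non-null. We write $|G|$ for the order of $G$ and call $e(G)/|G|$ its \emph{density}. For $Q\subseteq V(G)$, let $N(Q)$ be the set of vertices outside $Q$ with a neighbor in $Q$. A vertex is not counted among its own non-neighbors. A set $W$ is \emph{$k$-inseparable} in $G$ if, for every set $S$ of at most $k$ vertices, $W\setminus S$ lies in one component of $G-S$. A graph is \emph{$k$-linked} if any $k$ disjoint pairs of vertices can be joined by disjoint paths. A minor is \emph{$k$-bounded} if its branch sets have at most $k$ vertices. For disjoint sets $A,B$ let $d(A,B)=e(A,B)/(|A||B|)$. The pair $(A,B)$ is \emph{$\zeta$-regular} if $|d(X,Y)-d(A,B)|<\zeta$ for all $X\subseteq A$ and $Y\subseteq B$ with $|X|>\zeta|A|$ and $|Y|>\zeta|B|$.

\begin{LEM}\label{arr}
Let $H$ be $a$-arrangeable. Then its subgraphs are $a$-arrangeable, and each vertex has at most $a$ earlier neighbors in the ordering. Thus $e(H)\le a|H|$ and $\chi(H)\le a+1$. Subdividing some edges of $H$ once each gives a $(2a+1)$-arrangeable graph with at most $(a+1)|H|$ vertices.
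\end{LEM}

\begin{proof}
Subgraphs inherit the ordering. To bound the number of earlier neighbors of a vertex, apply the definition to the last of them. After subdividing, place the new vertices last. The new vertices adjacent to $v_i$ have no neighbors in $\{v_1,\dots,v_i\}$ other than $v_i$ and its earlier neighbors in $H$.
\end{proof}

\begin{LEM}[\textbf{Regularity lemma, degree form~\cite{KS}}]\label{reg}
For every $\zeta>0$ there is $M=M(\zeta)$ such that, for every graph $G$ on $n\ge M$ vertices and every $\rho\in[0,1]$, there are a partition $V_0,V_1,\dots,V_l$ of $V(G)$ and a spanning subgraph $G'$ satisfying the following.
\begin{itemize}
\item $l\le M$, $|V_0|\le\zeta n$, and $V_1,\dots,V_l$ are independent sets of $G'$ of a common size $N\le\lceil\zeta n\rceil$;
\item $\deg_{G'}(v)>\deg_G(v)-(\rho+\zeta)n$ for all $v$;
\item in $G'$, each pair $(V_i,V_j)$ with $1\le i<j\le l$ is $\zeta$-regular, with $d(V_i,V_j)=0$ or $d(V_i,V_j)>\rho$.
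\end{itemize}
\end{LEM}

The next lemma is the embedding argument of Chen and Schelp~\cite{CS}, in the form we need.

\begin{LEM}\label{emb}
For all integers $b,j\ge2$ and $0<\rho<1$ there are $\zeta,\gamma>0$ with the following property. Let $V_1,\dots,V_j$ be disjoint sets of size $N$, any two of which form a $\zeta$-regular pair with $d(V_i,V_{i'})\ge\rho$. Let $U_i\subseteq V_i$ with $|U_i|\ge\rho N$. Then every properly $j$-colored $b$-arrangeable graph with at most $\gamma N$ vertices has an embedding that sends color $i$ into $U_i$ for each $i$.
\end{LEM}

\begin{proof}
Put $\tau=(\rho/2)^b\rho$, $\zeta=\tau/(j2^{b+2})$ and $\gamma=\tau/2$. Embed the vertices in the given ordering. For an unembedded vertex $u$ of color $i$, let $C(u)$ be the set of vertices of $U_i$ adjacent to the images of all embedded neighbors of $u$. We maintain $|C(u)|\ge(\rho/2)^r\rho N\ge\tau N$, where $r\le b$ is the number of these neighbors.

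Let $v$ be the next vertex. The embedded neighbors of its later neighbors lie in one set of size at most $b$. So its later neighbors $u$ give at most $j2^b$ different sets $C(u)$. For each of them, at most $\zeta N$ vertices of $C(v)$ have fewer than $\rho|C(u)|/2$ neighbors in $C(u)$. Since $j2^b\zeta+\gamma<\tau$, some unused vertex of $C(v)$ is not exceptional for any of these sets. We map $v$ to it.
\end{proof}

\begin{LEM}\label{bip}
For all $b\ge2$ and $C,\rho>0$ there is $\gamma>0$ such that the following holds for large $t$. Let $G$ be a bipartite graph with sides $Y$ and $Z$, at most $Ct$ vertices, and at least $\rho t^2$ edges. Then every $b$-arrangeable bipartite graph with sides $A$ and $B$ and at most $\gamma t$ vertices embeds in $G$ with $A$ in $Z$ and $B$ in $Y$.
\end{LEM}

\begin{proof}
Apply Lemma~\ref{reg} with $\rho'=\min\{1/2,\rho/(2C^2)\}$ in place of $\rho$, and with $\zeta<\rho'$ small enough for Lemma~\ref{emb}. Fewer than $2\rho'|G|^2\le\rho t^2$ edges are deleted or meet $V_0$. So some pair $(V_1,V_2)$ has $d(V_1,V_2)>\rho'$, and $N$ is linear in $t$. At least half of $V_1$ lies in one side of $G$. By regularity, at most $\zeta N$ vertices of $V_2$ lie in that side. Now apply Lemma~\ref{emb} to the large parts of $V_1$ and $V_2$, which lie in opposite sides.
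\end{proof}

We use the following published results.

\begin{LEM}[\cite{HS}]\label{hs}
A graph of maximum degree less than $k$ has a proper $k$-coloring whose classes differ in size by at most one.
\end{LEM}

\begin{LEM}[\cite{CS}]\label{ramsey}
For every $b$ there is $c(b)$ such that every $b$-arrangeable graph $F$ has Ramsey number at most $c(b)|F|$.
\end{LEM}

\begin{LEM}[\cite{Mad,TW}]\label{mader}
Every graph of average degree at least $4k$ has a $k$-connected subgraph. Every $10k$-connected graph is $k$-linked.
\end{LEM}

The following is the density increment theorem of Norin, Postle, and Song, with their parameters set to $k=\ell^2$ and $\ve=1/(12\ell^2)$.

\begin{LEM}[{\cite[Section 2]{NPS}}]\label{nps}
Let $\ell\ge2$ be an integer. Every graph of density $d\ge12\ell^2$ has a subgraph with at most $3\ell^6d$ vertices and at least $d^2/(288\ell^4)$ edges, or an $\ell^2$-bounded minor of density at least $\ell d/10$.
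\end{LEM}

The next lemma provides the connecting vertices. It uses a random reservoir, as in~\cite{RRS}, but the host graph may be arbitrarily large.

\begin{LEM}\label{connect}
For all $C,c,\eta,\xi>0$ there is $\beta>0$ such that the following holds for large $t$. Let $W$ be $\eta t$-inseparable in $G$, with $|W|\le Ct$ and $\delta(G[W])\ge ct$. Then there is $R\subseteq W$ with $|R|\le\xi t$ such that any at most $\beta t$ pairs of vertices of $W\setminus R$ can be joined in $G$ by internally disjoint paths of length at least two with no internal vertex in $W\setminus R$.
\end{LEM}

\begin{proof}
Let $k=\lceil ct/10\rceil$. Let $T_1,\dots,T_K$ be the vertex sets of a maximal family of disjoint $k$-connected subgraphs of $G[W]$. Then $1\le K\le10C/c$. By Lemma~\ref{mader}, every subgraph on the remaining vertices of $W$ has a vertex of degree less than $ct/2$. So these vertices can be ordered in such a way that each has at least $ct/2$ neighbors among the earlier ones and $\bigcup T_i$.

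Put $h=\lfloor\min\{\eta t,k\}/K\rfloor$. Then $h\ge\kappa t$ for some $\kappa=\kappa(C,c,\eta)>0$. Choose $T_i'\subseteq T_i$ of size $h$. A set of fewer than $Kh$ vertices misses a vertex of $\bigcup T_i'$ and a vertex of $T_1$, and does not separate them. By Menger's theorem, $G$ has $Kh$ disjoint paths from $\bigcup T_i'$ to $T_1$. Form $G^*$ from $G[W]$ by joining any two non-adjacent vertices that are consecutive among the vertices of $W$ on one of these paths. The new edges represent internally disjoint paths of $G$ with interiors outside $W$.

If fewer than $h$ vertices are deleted from $G^*$, then each $T_i$ stays connected, and one of its $h$ paths to $T_1$ survives. The other surviving vertices attach to $\bigcup T_i$ one by one in the above order. Hence $G^*$ is $h$-connected.

Let $\ell=\lceil2C/\kappa\rceil$. Any two vertices of $G^*$ are joined by $h$ internally disjoint paths, at least $\kappa t/3$ of which have between $1$ and $\ell$ internal vertices. Put each vertex of $W$ into $R$ independently with probability $p=\min\{1,\xi/(2C)\}$. By the Chernoff bound, with positive probability $|R|\le\xi t$ and each pair has at least $p^\ell\kappa t/6$ of these paths with interior in $R$. With $\beta=p^\ell\kappa/(12\ell)$, the required paths can be chosen greedily in $G^*$. Finally, replace each new edge by the path it represents.
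\end{proof}

The last lemma adapts the switching argument of Sauer and Spencer~\cite{SS}.

\begin{LEM}\label{switch}
Let $a\ge2$ and $\mu=1/(10a^3)$. Let $H$ be a graph on $t\ge2a+2$ vertices with $\Delta(H)\le a$. Let $U\subseteq V(G)$ be such that each vertex of $U$ has at most $\mu t$ non-neighbors in $U$, and $p=\max\{0,t-|U|\}\le\mu t$. If $G$ has $p$ disjoint cliques of order $a+1$, each with exactly one vertex outside $U$, then $H$ is a subgraph of $G$.
\end{LEM}

\begin{proof}
We may assume $|U|\le t$. A ball of radius three in $H$ has at most $2a^3$ vertices, so there are vertices $u_1,\dots,u_p$ of $H$ at pairwise distance at least four. Let $B$ be the union of their closed neighborhoods. Map $u_i$ to the vertex $x_i\notin U$ of the $i$th clique, and map its neighbors injectively into the rest of that clique. This embeds $H[B]$. Extend the map to a bijection $\phi:V(H)\to U\cup\{x_1,\dots,x_p\}$ sending as few edges as possible to non-edges.

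Suppose some edge is sent to a non-edge. It has an end $x\notin B$. Note that every vertex outside $B$ is mapped into $U$, and so are all its neighbors. Among the vertices $y\notin B$, at most $a\mu t$ have $\phi(y)$ a non-neighbor of the image of a neighbor of $x$. At most $a\mu t$ have a neighbor whose image is a non-neighbor of $\phi(x)$. Since $|B|+a+1+2a\mu t<t$, some $y\notin B$ is of neither kind and is distinct from and non-adjacent to $x$. After exchanging $\phi(x)$ and $\phi(y)$, every edge at $x$ or $y$ is sent to an edge. This contradicts the choice of $\phi$.
\end{proof}

\section{Proof of Theorems~\ref{list} and~\ref{deg}}

We may assume $\ve<1$. Let $C$ be the constant defined in Section~\ref{large}, which depends only on $a$. Choose constants from right to left so that
\[
0<\beta\ll1/s\ll\eta\ll\xi\ll\alpha\ll\ve,\,1/a,
\]
where $s$ is an integer. Let $H$ be an $a$-arrangeable $\beta$-separable graph on $t\ge1/\beta$ vertices. Let $H_0$ be obtained from $H$ by deleting at most $\beta t$ edges so that its components, called \emph{pieces}, have at most $\beta t$ vertices each. Note that $\Delta(H)\le2\beta t$.

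Let $G$ be a graph with $\delta(G)\ge t-1$. Let $Q$ be a minimal nonempty subset of $V(G)$ with $|N(Q)|\le2\eta t$. It exists because $N(V(G))=\emptyset$. Then
\begin{equation}\label{degQ}
\delta(G[Q])\ge\delta(G)-2\eta t\ge(1-3\eta)t.
\end{equation}
Moreover, $Q$ is $\eta t$-inseparable. Otherwise there is a set $S$ with $|S|\le\eta t$ such that two components of $G-S$ meet $Q$. One of them, with vertex set $D$, contains at most $\eta t$ vertices of $N(Q)$. Then $N(Q\cap D)\subseteq S\cup(N(Q)\cap D)$, contrary to the minimality of $Q$. We distinguish two extremal cases.

\medskip
\noindent\textbf{Extremal Case 1.} $|Q|\le(1+\alpha)t$.

\noindent\textbf{Extremal Case 2.} $|Q|>Ct$.

\begin{THM}[\textbf{Non-extremal Case}]\label{non}
Suppose that $(1+\alpha)t<|Q|\le Ct$ and that one of the following holds:
\begin{itemize}
\item[(i)] $\delta(G[Q])\ge\theta(H)+\alpha t$;
\item[(ii)] $G[Q]$ is not $\lceil(1+\alpha)t\rceil$-choosable;
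\item[(iii)] $\Delta(H)\le a$ and $G[Q]$ is not $\lceil(1-3\eta)t\rceil$-choosable.
\end{itemize}
Then $G$ contains a subdivision of $H$.
\end{THM}

\begin{THM}[\textbf{Extremal Case 1}]\label{ex1}
If $|Q|\le(1+\alpha)t$ and $\Delta(H)\le a$, then $H$ is a subgraph of $G$.
\end{THM}

\begin{THM}[\textbf{Extremal Case 2}]\label{ex2}
If $|Q|>Ct$, then $G$ contains a subdivision of $H$.
\end{THM}

These theorems imply the main results. Under either degree hypothesis of Theorem~\ref{deg}, condition (i) holds by~\eqref{degQ}. Under the first hypothesis, \eqref{degQ} also excludes Extremal Case 1. Under the second, Theorem~\ref{ex1} covers that case.

For Theorem~\ref{list}, let $k=\lceil(1+\ve)t\rceil$, or let $k=t-1$ and $\Delta(H)\le a$. Suppose a graph cannot be colored from some lists of size $k$, and let $G$ be a minimal induced subgraph that cannot be colored. Then $\delta(G)\ge k$. Choose $Q$ as above and color $G-Q$. Each vertex of $Q$ loses at most $2\eta t$ colors, so $G[Q]$ is not $\lceil k-2\eta t\rceil$-choosable. For the first value of $k$, condition (ii) holds and~\eqref{degQ} excludes Extremal Case 1. For the second, condition (iii) holds and Theorem~\ref{ex1} is available. In both cases $G$ contains a subdivision of $H$.

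Before proving Theorems~\ref{non}--\ref{ex2}, we record two facts. In both, $c>0$ is a constant depending only on $a$.

\begin{FAC}\label{join}
Let $W\subseteq Q$ with $|W|\le Ct$ and $\delta(G[W])\ge ct$. If $G[W\setminus R]$ contains a subdivision of $H_0$ for every $R\subseteq W$ with $|R|\le\xi t$, then $G$ contains a subdivision of $H$.
\end{FAC}

Indeed, take $R$ from Lemma~\ref{connect} and use its paths for the edges of $H$ not in $H_0$.

\begin{FAC}\label{host}
A graph with at most $Ct$ vertices and minimum degree at least $ct$ contains a subdivision of every union of pieces with at most $ct/(2a+2)$ vertices in total.
\end{FAC}

To see this, subdivide every edge of these pieces once. They become bipartite and $(2a+1)$-arrangeable, with at most $ct/2$ vertices in total. Embed them one at a time. The unused part of the host always has minimum degree at least $ct/2$. It therefore has a bipartite subgraph with at least $c^2t^2/16$ edges, and Lemma~\ref{bip} applies.

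\subsection{Proof of Theorem~\ref{non}}

The proof has four steps. Steps 1 and 2 treat (i): we find disjoint cliques in a reduced graph, and distribute the pieces among them. Steps 3 and 4 treat (ii) and (iii): we find a set of large minimum degree with no large independent set, and embed the pieces in and around it. Fact~\ref{join} is always applied with $W=Q$.

\medskip
\noindent\textbf{Step 1. Finding cliques in the reduced graph.}

Assume (i), and write $\theta=\theta(H)$ and $m_j=m_j(H)$. By Lemma~\ref{arr}, $q\le a+1$ and $\theta\le(a+1)t$. Let $R\subseteq Q$ with $|R|\le\xi t$. Apply Lemma~\ref{reg} to $G[Q\setminus R]$ with $\zeta=\eta$ and $\rho=\xi$. The reduced graph $G_r$ has the clusters $V_1,\dots,V_l$ as its vertices, and its edges are the pairs with $d(V_i,V_j)>\xi$. Put $d=\delta(G_r)$. Each vertex of a cluster loses at most $\xi t+(\xi+2\eta)Ct$ neighbors through $R$, $V_0$ and the deleted edges. Also $N\le2\eta Ct$. Hence
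\begin{equation}\label{red}
dN\ge\theta+\alpha t/4\qquad\text{and}\qquad(l-q)N\ge(1+\alpha/4)t.
\end{equation}
Give a clique of order $j$ in $G_r$ the \emph{weight} $jN/(t+m_j)$. This is the fraction of $H$ for which its clusters have room.

\begin{CLA}
The graph $G_r$ has disjoint cliques, with orders between $2$ and $q$, of total weight $w\ge1+\alpha/(4a+4)$.
\end{CLA}

\begin{proof}
Suppose first that $d\ge(1-1/q)l$. Lemma~\ref{hs}, applied to the complement of $G_r$ with $k=\lfloor l/q\rfloor$, gives $\lfloor l/q\rfloor$ disjoint cliques of order $q$. As $m_q=0$, their weight is at least $(l-q)N/t$, and~\eqref{red} applies.

If $l/2\le d<(1-1/q)l$, then Lemma~\ref{hs} partitions $G_r$ into $l-d$ cliques of nearly equal orders. Their average order lies in $[2,q)$, so all orders lie between $2$ and $q$. If $d<l/2$, then $G_r$ has a matching with $d$ edges. In both cases the orders $j_i$ of the cliques satisfy $\sum(j_i-1)=d$. By the definition of $\theta$, we have $j/(t+m_j)\ge(j-1)/\theta$ for $2\le j\le q$. So $w\ge dN/\theta\ge1+\alpha/(4a+4)$ by~\eqref{red}.
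\end{proof}

\noindent\textbf{Step 2. Distributing and embedding the pieces.}

For each $2\le j\le q$, fix a $j$-coloring of $V(H)$ with $m_j$ monochromatic edges. For a piece $F$, form $F^j$ by subdividing each monochromatic edge once and giving the new vertex a color different from that of its neighbors. Then $F^j$ is properly $j$-colored and $(2a+1)$-arrangeable, and
\[
|F^j|\le(a+1)\beta t,\qquad\sum_F|F^j|\le t+m_j.
\]

Independently for each piece $F$, choose one of the cliques with probability proportional to its weight. If the clique has order $j$, assign the color classes of $F^j$ to its clusters by a uniformly random bijection. The \emph{load} of a cluster is the number of vertices assigned to it. For a cluster in a clique of order $j$, the expected load is at most
\[
\frac{jN}{w(t+m_j)}\cdot\frac{t+m_j}{j}=\frac Nw\le(1-2\xi)N.
\]
The load is a sum of independent variables with values in $[0,(a+1)\beta t]$, so its variance is at most $(a+1)\beta tN$. We have $N\ge t/M$, where $M=M(\eta)$. By Chebyshev's inequality, the load exceeds $(1-\xi)N$ with probability at most $(a+1)\beta M/\xi^2<1/M$. Thus, for some assignment, all loads are at most $(1-\xi)N$.

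Embed the subdivided pieces one at a time according to this assignment. Every cluster always has at least $\xi N$ unused vertices, so Lemma~\ref{emb} applies each time. We obtain a subdivision of $H_0$ in $G[Q\setminus R]$, and Fact~\ref{join} completes case (i).

\medskip
\noindent\textbf{Step 3. Finding a set with no large independent set.}

Let $k=\lceil(1+\alpha)t\rceil$ in case (ii), and $k=\lceil(1-3\eta)t\rceil$ in case (iii). The proof of the next claim splits the colors at random, an idea used by Alon~\cite{Alon}.

\begin{CLA}
There is $U\subseteq Q$ such that $\delta(G[U])\ge k-\xi t$ and $G[U]$ has no independent set of size $s$.
\end{CLA}

\begin{proof}
Let $I_1,\dots,I_p$ be a maximal family of disjoint independent $s$-sets in $G[Q]$, and let $Q_1=Q\setminus\bigcup I_i$. Then $p\le Ct/s$, and $Q_1$ contains no independent $s$-set. If the claim fails, then $Q_1$ can be ordered so that each vertex has fewer than $k-\xi t$ earlier neighbors. We show that $G[Q]$ is then $k$-choosable, a contradiction. This is clear if $p=0$, so let $p\ge1$.

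Take any lists of size $k$. Reserve each color independently with probability $\xi/8$, and give each reserved color to a uniformly random set $I_i$. Call a vertex of $I_i$ \emph{unlucky} if no color of its list is given to $I_i$. Since $k\ge t/2$, this has probability
\[
\bigl(1-\xi/(8p)\bigr)^k\le e^{-\xi s/(16C)}\le\xi/(8C).
\]
So with probability at least $1/2$ there are at most $\xi t/4$ unlucky vertices. Since $k\le2t$, the Chernoff bound shows that, with probability more than $1/2$, every list has at most $\xi t/2$ reserved colors. Fix an outcome with both properties.

Color each vertex of $I_i$ that is not unlucky with a color given to $I_i$. Then greedily color the unlucky vertices, followed by $Q_1$ in its order, using unreserved colors. Each of these vertices has at least $k-\xi t/2$ unreserved colors, of which fewer than $k-3\xi t/4$ are blocked. So the coloring succeeds.
\end{proof}

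\noindent\textbf{Step 4. Embedding the pieces in and around $U$.}

For a piece $F$, apply Lemma~\ref{ramsey} to the disjoint union of $F$ and $K_s$. As the complement of $G[U]$ contains no $K_s$, any $\xi t$ or more vertices of $U$ span a copy of $F$. Embedding pieces one at a time, we get:
\begin{equation}\label{ram}
\text{if $U'\subseteq U$, then $G[U']$ contains every union of pieces with at most $|U'|-\xi t$ vertices.}
\end{equation}
If $|U|\ge(1+2\xi)t$, then~\eqref{ram} and Fact~\ref{join} finish the proof. This always happens in case (ii). So assume (iii) and $|U|<(1+2\xi)t$. Then $\delta(G[U])\ge(1-2\xi)t$, and each vertex of $U$ has at most $4\xi t$ non-neighbors in $U$. Let $Y$ be the set of vertices of $Q\setminus U$ with at least $t/4$ neighbors in $U$.

Suppose $|Y|\ge2\xi t$. We greedily choose $\max\{0,t-|U|\}\le2\xi t$ disjoint cliques, each consisting of one vertex of $Y$ and $a$ vertices of $U$. This is possible because at each choice at most $6a\xi t+a<t/4$ vertices of $U$ are excluded as used or as non-neighbors of the vertices of $U$ in the current clique. By Lemma~\ref{switch}, $H$ is a subgraph of $G$.

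Suppose $|Y|<2\xi t$. As $|Q|>(1+\alpha)t$, the set $U^*=Q\setminus(U\cup Y)$ is nonempty. By~\eqref{degQ}, $\delta(G[U^*])\ge t/2$. Divide the pieces into two groups, with at most $(1-4\xi)t$ and at most $5\xi t$ vertices, respectively. Let $R\subseteq Q$ with $|R|\le\xi t$. The first group embeds in $G[U\setminus R]$ by~\eqref{ram}. The second has a subdivision in $G[U^*\setminus R]$ by Fact~\ref{host} with $c=1/4$. Fact~\ref{join} completes the proof. \qed

\subsection{Proof of Theorem~\ref{ex1}}

For $v\in Q$, let $f(v)$ be the number of non-neighbors of $v$ in $Q$. By~\eqref{degQ}, $f(v)\le(\alpha+3\eta)t$ and $p:=t-|Q|\le3\eta t$. If $p\le0$, then Lemma~\ref{switch} applies with $U=Q$. So let $p\ge1$, and put $X=N(Q)$. Each $v\in Q$ has at least
\[
t-1-\bigl(|Q|-1-f(v)\bigr)=p+f(v)
\]
neighbors in $X$. By Lemma~\ref{switch}, it suffices to find $p$ disjoint cliques, each with one vertex in $X$ and $a$ vertices in $Q$.

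Suppose fewer than $p$ have been found, and let $Q'$ and $X'$ be the unused parts of $Q$ and $X$. Then $|Q'|\ge t/2$, and each $v\in Q'$ has at least $1+f(v)$ neighbors in $X'$. Therefore
\[
\sum_{x\in X'}\ \sum_{v\in Q',\ vx\in E(G)}\frac1{1+f(v)}\ge|Q'|\ge t/2.
\]
As $|X'|\le2\eta t$, the inner sum is at least $1/(4\eta)\ge a$ for some $x$. The Caro--Wei bound says that every graph has an independent set of size at least $\sum_v1/(1+\deg(v))$. Apply it to the complement of the graph induced by the neighbors of $x$ in $Q'$. We obtain a clique of order $a$ among these neighbors. Together with $x$, it is the next clique. \qed

\subsection{Proof of Theorem~\ref{ex2}}\label{large}

Define the following constants, all depending only on $a$:
\begin{gather*}
\sigma=\frac1{20(a+1)},\qquad\ell=\frac{400(a+1)}{\sigma},\qquad C_1=6\ell^6\sigma,\qquad c_1=\frac{\sigma}{864\ell^{10}},\\
K=\lceil8(a+1)/c_1\rceil,\qquad C=KC_1+4(a+2).
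\end{gather*}
Suppose for a contradiction that $G$ contains no subdivision of $H$.

\medskip
\noindent\textbf{Step 1. Finding small dense subgraphs.}

\begin{CLA}\label{small}
Every subgraph of $G$ of density at least $\sigma t$ contains a subgraph with at most $C_1t$ vertices and minimum degree at least $c_1t$.
\end{CLA}

\begin{proof}
Delete edges until the density lies between $\sigma t$ and $2\sigma t$, and apply Lemma~\ref{nps}. The first outcome gives a subgraph with at most $C_1t$ vertices and density at least $c_1t$, which has a subgraph of minimum degree at least $c_1t$.

The second outcome gives an $\ell^2$-bounded minor of density at least $40(a+1)t$. By Lemma~\ref{mader}, it has a $20(a+1)t$-connected subgraph $J$. We identify the vertices of $J$ with their branch sets.

For each $v\in V(H)$ in turn, select a new vertex $B_v$ of $J$. In the whole process at most $t+2e(H)\le(2a+1)t$ vertices of $J$ will be selected, so $B_v$ has at least $t$ unselected neighbors in $J$. Some vertex $x_v\in B_v$ has neighbors in at least $t/\ell^2\ge\Delta(H)$ of these branch sets. For each edge $e$ of $H$ at $v$, select a different one of them and call it $B_{v,e}$.

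The graph obtained from $J$ by deleting all the $B_v$ is $10at$-connected, and hence $at$-linked. So it has disjoint paths joining $B_{u,e}$ to $B_{v,e}$, one for each edge $e=uv$ of $H$. The path for $e$ yields an $(x_u,x_v)$-path of $G$ whose interior lies in its branch sets. These paths form a subdivision of $H$, a contradiction.
\end{proof}

Choose disjoint subgraphs $F_1,\dots,F_p$ of $G[Q]$, each with at most $C_1t$ vertices and minimum degree at least $c_1t$. Stop when $p=K$ or when no further subgraph can be added. Let $Z=\bigcup V(F_i)$, so that $|Z|\le KC_1t$.

\medskip
\noindent\textbf{Step 2. The case $p=K$.}

Let $R\subseteq Z$ with $|R|\le\xi t$. Each $F_i-R$ has minimum degree at least $c_1t/2$. By the choice of $K$ and $\beta$, the pieces can be divided greedily into $K$ groups with at most $c_1t/(4a+4)$ vertices each. By Fact~\ref{host}, $F_i-R$ contains a subdivision of the $i$th group. Fact~\ref{join} with $W=Z$ now gives a subdivision of $H$, a contradiction.

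\medskip
\noindent\textbf{Step 3. The case $p<K$.}

By Claim~\ref{small}, $G[Q\setminus Z]$ has density less than $\sigma t$. So at least half of its vertices have degree at most $4\sigma t$ in it. Since $|Q\setminus Z|\ge4(a+2)t$, we can choose a set $Y$ of $2(a+2)t$ such vertices. By~\eqref{degQ}, each of them has at least $(1-5\sigma)t$ neighbors in $Z$. Thus $W=Y\cup Z$ satisfies $|W|\le Ct$ and $\delta(G[W])\ge c_1t$.

By Lemma~\ref{arr}, $H$ has an independent set $I$ with $|I|\ge t/(a+1)=20\sigma t$. Subdivide once each edge of $H_0$ with no end in $I$. The resulting graph is bipartite and $(2a+1)$-arrangeable, and its components have at most $(a+1)\beta t$ vertices. One side is $A=V(H)\setminus I$, with $|A|\le(1-20\sigma)t$. The other side $B$ consists of $I$ and the new vertices, and $|B|\le(a+1)t$.

Let $R\subseteq W$ with $|R|\le\xi t$. Embed the components one at a time, sending $A$ into $Z\setminus R$ and $B$ into $Y\setminus R$. At every stage at least $t$ vertices of $Y\setminus R$ are unused, and each of them has at least $(15\sigma-\xi)t\ge\sigma t$ unused neighbors in $Z\setminus R$. So Lemma~\ref{bip} applies each time, and $G[W\setminus R]$ contains a subdivision of $H_0$. By Fact~\ref{join}, $G$ contains a subdivision of $H$. This contradiction proves Theorem~\ref{ex2}, and with it Theorems~\ref{list} and~\ref{deg}. \qed

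\begin{thebibliography}{99}\small
\bibitem{Alon} N. Alon, Choice numbers of graphs: a probabilistic approach, \emph{Combin. Probab. Comput.} 1 (1992), 107--114.
\bibitem{Cat} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.
\bibitem{CS} G. Chen and R. H. Schelp, Graphs with linearly bounded Ramsey numbers, \emph{J. Combin. Theory Ser. B} 57 (1993), 138--149.
\bibitem{CSY} G. Chen, S. Shan, and P. Yang, Minimum degree condition for spanning generalized Halin graphs, arXiv preprint, 2014.
\bibitem{EF} P. Erd\H os and S. Fajtlowicz, On the conjecture of Haj\'os, \emph{Combinatorica} 1 (1981), 141--143.
\bibitem{FS} O. Fischer and R. Steiner, On the choosability of $H$-minor-free graphs, \emph{Combin. Probab. Comput.} 33 (2024), 129--142.
\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
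\bibitem{HKL} J. Haslegrave, J. Kim, and H. Liu, Extremal density for sparse minors and subgraphs, \emph{Int. Math. Res. Not.} (2022).
\bibitem{HNW} K. Hendrey, S. Norin, and D. R. Wood, Extremal functions for sparse minors, \emph{Adv. Comb.} (2022).
\bibitem{JLS} G. Joret, W. Lochet, and M. T. Seweryn, Edge separators for graphs excluding a minor, \emph{Electron. J. Combin.} 30 (2023).
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996, 295--352.
\bibitem{LY} C.-H. Liu and Y. Yoo, Tight minimum degree conditions for apex-outerplanar minors and subdivisions in graphs and digraphs, arXiv:2403.11470.
\bibitem{Mad} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
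\bibitem{NPS} S. Norin, L. Postle, and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, \emph{Adv. Math.} 422 (2023); arXiv:1910.09378.
\bibitem{NT} S. Norin and J. Turcotte, Limits of degeneracy for colouring graphs with forbidden minors, arXiv:2304.13715.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{RT} V. R\"odl and R. Thomas, Arrangeability and clique subdivisions, in \emph{The Mathematics of Paul Erd\H os II}, Springer, 1997, 236--239.
\bibitem{SS} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.
\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.
\bibitem{Tur} G. E. Turner III, A generalization of Dirac's theorem: subdivisions of wheels, \emph{Discrete Math.} 297 (2005), 202--205.
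\end{thebibliography}

\end{document}
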